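\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\gl}{{\mathfrak g}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Geometrical Quantization of Sigma Models\\ with an Exponentially Large Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
We justify the complex germ method for two-dimensional nonlinear sigma models with compact homogeneous targets. These field theories are not superrenormalizable. Let $\ep$ be the coupling constant and $a$ the lattice spacing. The exact quantum dynamics follows any smooth solution of the wave map equation, on any finite time interval, with a mean square error of order $\ep\log(1/a)$. This order cannot be improved. If $\ep\log^2(1/a)\to0$, the fluctuations converge, jointly at different times, to the Gaussian quantum field determined by the complex germ. The proofs use reflection positivity in place of perturbation theory.
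}

\section{Introduction}

Maslov and Shvedov \cite{MS} assigned vectors of Fock space to isotropic manifolds with complex germs and proved that these vectors approximately solve second quantized equations. For quantum field theory they could give only formal expansions, because the theories themselves had not been constructed. They suggested that geometrical quantization might have to be taken there as a postulate.

There is another way to put the question. One keeps an ultraviolet cutoff and asks how large it may be, compared with the inverse coupling constant, before the semiclassical description of the exact dynamics breaks down. We answer this question for the equation
\begin{equation}\label{H}
i\ep\frac{\partial\psi}{\partial t}=H\psi,\qquad
H=\frac a2\sum_x\Big(|p_x|^2+\frac{|n_{x+a}-n_x|^2}{a^2}\Big).
\end{equation}
Here $x$ runs over a lattice of spacing $a$ on the unit circle, the field $n_x$ takes values in a compact homogeneous space $X\subset\R^m$, and $p_x=-i(\ep/a)\nabla_x$. The class includes the $O(m)$ models, the $CP^k$ models and the principal chiral models. The coupling $\ep$ is dimensionless. According to perturbation theory it is renormalized by a relative amount of order
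$$\lambda=\ep\log(1/a),$$
and for targets of positive Ricci curvature the theory is asymptotically free \cite{P,F}. As far as we know, the continuum limit of the nonabelian models has not been constructed. A hierarchical version is treated in \cite{GK}.

The rigorous theory of the classical limit goes back to Hepp \cite{He}. It has been carried out for $P(\phi)_2$ \cite{D,AZ}, recently to all orders \cite{AMZ}. It has also been carried out for the renormalized Nelson model \cite{AF}, including the Gaussian fluctuations \cite{FLLM}. These models are superrenormalizable, and the proofs use their construction. For spin systems on a fixed lattice see \cite{FKL}. We know of no published justification of the complex germ method for a theory with a marginal coupling in which the cutoff is allowed to be exponentially large.

We prove the following.
\begin{enumerate}
\item The quantum field stays at mean square distance $O(\lambda)$ from the classical solution (Theorem \ref{t1}).
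\item No state of bounded energy above the vacuum does better. Thus the field has a classical limit with values in $X$ if and only if $\lambda\to0$ (Theorem \ref{t2}).
\item If $\ep\log^2(1/a)\to0$, the fluctuations are described by the complex germ (Theorem \ref{t3}).
\end{enumerate}
The continuum limit is expected at $\lambda$ of order one. Our results stop at that scale and do not construct it. They also say nothing about four-dimensional theories.

The method is a modulated energy estimate, in the tradition of \cite{Da,Y}, with the energy measured from the exact and unknown ground state energy. The positivity that it needs comes from the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS,DLS} and from diamagnetic inequalities, cf.\ \cite{BFS}. The classical equation is used in the form of a conservation law, as in \cite{Sh}. The point is that every error term in the real-time evolution turns out to be of a type that these static inequalities control, uniformly in $a$.

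In Section 2 we assign a state and fluctuation operators to a classical field and prove the auxiliary inequalities. Section 3 treats the time evolution of the field and its germ. The theorems on the classical limit and some examples are in Section 4, and the theorem on the germ is in Section 5. Section 6 contains the proofs of the theorems.

\section{The state assigned to a classical field}

\subsection{Objects to be quantized}

Let $G\subset SO(m)$ be a compact connected group with Lie algebra $\gl$, and let $e\in\R^m$ be a unit vector with connected stabilizer. Let $X=Ge$ have positive dimension and carry the induced metric. By Moore's theorem \cite{Mo} every compact Riemannian homogeneous space has an equivariant isometric embedding into a Euclidean space, so up to scale the only restriction is the one on the stabilizer.

Denote by $P_q$ the orthogonal projection onto $T_qX$. The vector $q$ is normal to $X$ at $q$. For any vector $\nu$ normal at $q$ and any $q'\in X$,
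\begin{equation}\label{normal}
|P_{q'}\nu|\le c|\nu||q'-q|,\qquad |\nu\cdot(q'-q)|\le c|\nu||q'-q|^2 .
\end{equation}
For $\xi\in T_qX$ let $A_q(\xi)$ be the matrix $A\in\gl$ of least Hilbert--Schmidt norm with $Aq=\xi$. It is linear in $\xi$, smooth in $q$ and equivariant.

Let $\T=\R/{\mathbb Z}$ and $a=1/L$ with $L$ an integer. Throughout,
$$0<\ep\le\tfrac12,\qquad a\le\ep^2,\qquad \lambda=\ep\log(1/a),\qquad \kappa=\sqrt\ep\,\log(1/a).$$
In particular $a\le\ep\le\lambda\le\kappa^2$. Constants $c$ never depend on $\ep$ or $a$. We write
$$\int_aF=a\sum_xF_x,\qquad F_+(x)=F(x+a),\qquad DF=(F_+-F)/a,$$
and $\Delta$ for the lattice Laplacian. The Hilbert space is $L^2(X^L)$, and all vectors below are smooth functions. Operator inequalities are meant as inequalities between quadratic forms. By $E_0$ and $\Omega_0$ we denote the lowest eigenvalue of $H$ and its positive normalized eigenfunction, which is $G$-invariant.

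For a smooth map $b:X\to\R^m$, the symbol $b\cdot p$ denotes the symmetric operator with the form ${\rm Re}\la b\psi,p\psi\ra$. It depends only on $P_nb$. For $C\in\gl$ put $\ell(C)=Cn\cdot p$. This operator generates isometries of $X$ and commutes with the kinetic energy. Hence
\begin{equation}\label{eom}
\frac i\ep\Big[H,\int_aF(n)\Big]=\int_a\nabla F\cdot p,\qquad
\frac i\ep\Big[H,\int_a\ell(C)\Big]=\int_aCn\cdot\Delta n ,
\end{equation}
where $F$ and $C$ may depend on $x$.

\begin{definition}
A {\em classical point} is a pair $z=(u,v)$, where $u:\T\to X$ is smooth and $v$ is a smooth tangent field along $u$. A {\em variation} at $z$ is a pair $f=(\eta,\zeta)$ of smooth tangent fields along $u$. The symplectic form is
$$\sigma(f,f')=\int_\T(\eta\cdot\zeta'-\zeta\cdot\eta')\,dx .$$
\end{definition}

Given $z$, put $A=A_u(v)$, $\delta=n-u$ and $\pi=p-An$. Define
$$\cR_z=\frac12\int_a\big(|\pi|^2+|D\delta|^2\big)-E_0,\qquad
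M_z=\frac12\int_a|\delta|^2,\qquad \cN_z=\cR_z+M_z ,$$
and $\|\psi\|_z^2=\la\psi,(\cN_z+\ep)\psi\ra$. We write $b\cdot\pi$ for $b\cdot p-b\cdot An$. For the point $z_0=(e,0)$ we have $\cR_{z_0}=H-E_0$.

\subsection{Heuristic motivation}

In the linearized theory the $k$-th Fourier mode of the field has variance of order $\ep/|k|$. The total variance is of order $\lambda$, so the field should be close to a classical one when $\lambda$ is small. Its derivatives are not close to anything, since $E_0$ is of order $\ep/a^2$. An explicit Gaussian vector gives $E_0$ only with an error much larger than the classical energy.

We therefore never compute $E_0$. The operator $\cR_z$ is defined with the exact value, and it turns out to be nonnegative. The remarks of this subsection are not used in the proofs.

\subsection{Some auxiliary lemmas}

\begin{lemma}\label{l1}
For any smooth tangent vector fields $b_x$ on $X$, orthogonal matrices $O_x$ and vectors $h_x\in\R^m$,
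$$\frac12\int_a\big(|p-b(n)|^2+a^{-2}|n_+-On-h|^2\big)\ge E_0 .$$
In particular $\cR_z\ge0$.
\end{lemma}

\pf Since $\|(p_x-b_x)\psi\|\ge\|p_x|\psi|\|$, we may take $b=0$. Call the resulting operator $H'$. By the Feynman--Kac formula, ${\rm Tr}\,e^{-\beta H'}$ is the limit as $r\to\infty$ of
$$Z_r(O,h)=\int\prod_x\mu(dy_x)\prod_x\exp\Big(-\frac\beta{2ar}|y_{x+a}-O_xy_x-h_x|^2\Big).$$
Here $y_x\in X^r\subset\R^{mr}$, and $O_x,h_x$ act in the same way on each of the $r$ factors. The finite positive measure $\mu$ is the product of $r$ heat kernels around the time circle.

Write $\exp(-\beta|y-y'|^2/2ar)=\la\gamma_y,\gamma_{y'}\ra$, where $\gamma_y\in L^2(\R^{mr})$ is a normalized Gaussian centered at $y$. The operator $S=\int\mu(dy)|\gamma_y\ra\la\gamma_y|$ is nonnegative and of trace class. A rigid motion of $\R^{mr}$ gives a unitary $V_x$ with $V_x\gamma_y=\gamma_{O_xy+h_x}$. By H\"older's inequality for Schatten norms,
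$$Z_r(O,h)={\rm Tr}\prod_x(SV_x)\le{\rm Tr}\,S^L=Z_r(1,0).$$
Thus ${\rm Tr}\,e^{-\beta H'}\le{\rm Tr}\,e^{-\beta H}$. It remains to let $\beta\to\infty$. Lemma \ref{l1} is proved.

\begin{lemma}\label{l2}
For any smooth maps $b_x:X\to\R^m$, antisymmetric matrices $C_x$ and vectors $h_x$,
$$\pm\int_a\big(b\cdot\pi+(C\delta+h)\cdot D\delta\big)\le\cR_z+\int_a\big(|P_nb|^2+|h|^2\big)+c\max_x|C_x|^2\,M_z .$$
\end{lemma}

\pf It suffices to treat the upper sign. Put $w=a^{-1}(e^{aC}-1)\delta+h$. Then $a(D\delta-w)$ equals $n_+-e^{aC}n$ plus a vector independent of $n$. Lemma \ref{l1} gives
$$0\le\frac12\int_a\big(|\pi-P_nb|^2+|D\delta-w|^2\big)-E_0
=\cR_z-\int_a(b\cdot\pi+w\cdot D\delta)+\frac12\int_a\big(|P_nb|^2+|w|^2\big).$$
We have $|w|\le|C||\delta|+|h|$. Since $|e^{aC}-1-aC|\le a^2|C|^2$, we also have
\begin{equation}\label{rem}
|(w-C\delta-h)\cdot D\delta|\le|C|^2|\delta|(|\delta|+|\delta_+|).
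\end{equation}
Lemma \ref{l2} is proved.

\medskip
Say that a form $Y$ is {\em of second order at $z$} if it is a sum of forms
$$\int_ab\cdot\pi,\qquad\int_aC\delta\cdot\Delta\delta,\qquad\int_aF(n),$$
where $|P_nb|\le c(|\delta|+a)$, $C$ is antisymmetric with $|DC|\le c$, and $|F|\le c(|\delta|^2+a)$. Antisymmetry and a shift of the summation index give
$$\int_aC\delta\cdot\Delta\delta=-a^{-1}\int_a(DC)\delta\cdot\delta_+=-\int_a(DC)\delta\cdot D\delta .$$
So Lemma \ref{l2} yields $\pm Y\le c(\cN_z+\ep)$ for every form of second order, and therefore
\begin{equation}\label{second}
|\la\varphi,Y\psi\ra|\le c\|\varphi\|_z\|\psi\|_z .
\end{equation}

\begin{lemma}\label{l3}
Let $z=(u,v)$ and $z_1=(u_1,v_1)$ be classical points, and let $O:\T\to G$ and $s:\T\to\R^m$ be smooth. Put
$$(U\psi)(n)=\exp\Big(\frac i\ep\int_as\cdot n\Big)\psi(O^{-1}n),\qquad
\theta=\|u-Ou_1\|_{C^1}+\|v-Ov_1-P_us\|_\infty .$$
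Then $U^*\cN_zU\le c(\cN_{z_1}+\theta^2)$, where $c$ depends only on $X$ and on bounds for $\partial_xO$, $s$, $v$, $v_1$.
\end{lemma}

\pf We have
$$U^*\cN_zU=\frac12\int_a\big(|p-b|^2+|D(On-u)|^2+|On-u|^2\big)-E_0,$$
where $b(n)=O^{-1}(AOn-P_{On}s)$. Let $\delta_1,\pi_1,A_1$ refer to $z_1$. Then $p-b=\pi_1-(b-A_1n)$ and $|b-A_1n|\le c(|\delta_1|+\theta)$.

Further, $On-u=O\delta_1+k$ with $k=Ou_1-u$. Write $O_+^{-1}O=e^{-aC}$ with $C$ antisymmetric and $|C|\le c$. Then
$$D(On-u)=O_+(D\delta_1+w),\qquad w=a^{-1}(1-e^{-aC})\delta_1+O_+^{-1}Dk .$$
Expand the squares. The terms $|\pi_1|^2$ and $|D\delta_1|^2$, together with $-E_0$, give $\cR_{z_1}$. The cross terms are estimated by Lemma \ref{l2} and (\ref{rem}). The remaining terms are at most $c(M_{z_1}+\theta^2)$. Lemma \ref{l3} is proved.

\begin{lemma}\label{l4}
Let $Y$ be an operator of the form $\int_ah\cdot n$ or $\int_a\ell(C)$, and put $H_0=H-E_0$. Suppose that for all real $s$
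$$sY\le H_0+\alpha s^2,\qquad\sum_\pm e^{\pm isY/\ep}H_0e^{\mp isY/\ep}\le2H_0+\beta s^2 .$$
Then $Y^2\le4\alpha H_0+2\ep\sqrt{\alpha\beta}$.
\end{lemma}

\pf Let $\chi^2$ be the centered Gaussian density of variance $w^2$, and put $\chi_y=\chi(Y-y)$. We have
$$\int\chi(t-y)\chi(t'-y)\,dy=e^{-(t-t')^2/8w^2}.$$
Hence $\int\chi_yH_0\chi_y\,dy$ is the average of $e^{isY/\ep}H_0e^{-isY/\ep}$ over a centered Gaussian variable $s$ of variance $\ep^2/4w^2$. It is therefore at most $H_0+\beta\ep^2/8w^2$.

On the other hand, the first hypothesis with $s=y/2\alpha$ gives
$$\int\chi_yH_0\chi_y\,dy\ge\int\chi_y^2\,\frac{2yY-y^2}{4\alpha}\,dy=\frac{Y^2-w^2}{4\alpha}.$$
Take $w^2=\ep\sqrt{\alpha\beta}$. Lemma \ref{l4} is proved.

\begin{lemma}\label{l5}
The lowest eigenvalue $E$ of $\cN_{z_0}$ satisfies $0\le E\le c\lambda$.
\end{lemma}

\pf Let $1\le k\le L/2$, let $\xi$ be a unit vector, and let $h_k$ be $\xi\cos2\pi kx$ or $\xi\sin2\pi kx$. Then $-\Delta h_k=\hat k^2h_k$ with $\hat k\ge4k$. Put $Y=\int_ah_k\cdot n$.

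Lemma \ref{l2} at $z_0$, with $h=s\hat k^{-2}Dh_k$, gives the first hypothesis of Lemma \ref{l4} with $\alpha=\hat k^{-2}$. Conjugation by $e^{\pm isY/\ep}$ shifts $p$ by $\mp sP_nh_k$, so the second hypothesis holds with $\beta=1$. Thus $\la Y^2\ra_{\Omega_0}\le2\ep/\hat k$. With $\bar n=\int_an$, Parseval's identity gives
$$1-\la|\bar n|^2\ra_{\Omega_0}=\Big\la\int_a|n-\bar n|^2\Big\ra_{\Omega_0}\le c\lambda .$$

Let $\psi$ be the normalization of $e^{\bar n\cdot e/2\ep}\Omega_0$, and write $M=M_{z_0}=1-\bar n\cdot e$. The ground state representation gives
$$\la H-E_0\ra_\psi=\frac18\Big\la\int_a|P_ne|^2\Big\ra_\psi\le\frac14\la M\ra_\psi .$$
Put $Z(s)=\la e^{s\bar n\cdot e}\ra_{\Omega_0}$. Since $\log Z$ is convex and vanishes at $0$, we have $\la\bar n\cdot e\ra_\psi\ge\ep\log Z(1/\ep)$.

By the invariance of $\Omega_0$, we may replace $e$ in $Z$ by $ge$ and average over $g\in G$. In each configuration there is a site with $\bar n\cdot n_x\ge|\bar n|^2$. The set of $g$ with $|ge-n_x|\le\ep$ has Haar measure at least $c^{-1}\ep^m$. By Jensen's inequality,
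$$Z(1/\ep)\ge c^{-1}\ep^m\exp\big(\la|\bar n|^2\ra_{\Omega_0}/\ep\big).$$
Hence $\la M\ra_\psi\le c\lambda+c\ep\log(1/\ep)\le c\lambda$. Lemma \ref{l5} is proved.

\subsection{Definition of the state and of the fluctuation operators}

Let $\Omega$ be the positive normalized ground state of $\cN_{z_0}$. The term $M_{z_0}$ in this operator selects the direction $e$. Since the stabilizer is connected, for every classical point $z=(u,v)$ there is a smooth loop $O:\T\to G$ with $Oe=u$. Fix such a loop and define
\begin{equation}\label{Psi}
\Psi_z(n)=\exp\Big(\frac i\ep\int_av\cdot n\Big)\Omega(O^{-1}n).
\end{equation}
To a variation $f=(\eta,\zeta)$ at $z$ assign the operators
\begin{equation}\label{Phi}
\Phi_z(f)=\frac1{\sqrt\ep}\int_a\big(\ell(C)-\eta\cdot v-\phi\cdot\delta\big),\qquad W_z(f)=e^{i\Phi_z(f)},
\end{equation}
where $C=A_u(\eta)$ and $\phi=\zeta-P_uCv$. To first order in the deviation from $z$, the integrand equals $\eta\cdot(p-v)-\zeta\cdot(n-u)$. So $\Phi_z(f)$ is the rescaled fluctuation of the field and momentum, with the momentum measured through the Noether charge density.

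\begin{lemma}\label{l6}
The following statements hold.
\begin{enumerate}
\item $\|\Psi_z\|_z^2\le c\lambda$.
\item $\|W_z(sf)\psi\|_z\le c\|\psi\|_z$ for $|s|\le1$.
\item If $\varphi,\psi$ are unit vectors with $\|\varphi\|_z^2,\|\psi\|_z^2\le K\lambda$, then
$$\big|\la\varphi,([\Phi_z(f),\Phi_z(f')]-i\sigma(f,f'))\psi\ra\big|\le c_K\sqrt\lambda .$$
\item For such $\psi$,
$$\|W_z(f)W_z(f')\psi-e^{-i\sigma(f,f')/2}W_z(f+f')\psi\|^2\le c_K\sqrt\lambda .$$
\end{enumerate}
\end{lemma}

\pf Statement 1 follows from Lemma \ref{l3} with $z_1=z_0$, for which $\theta=0$, and from Lemma \ref{l5}.

Up to a constant phase, $W_z(sf)$ is an operator $U$ as in Lemma \ref{l3}. Its rotation is $e^{-s\sqrt\ep C}$, and its linear phase has a coefficient of size $O(\sqrt\ep)$. With $z_1=z$ we have $\theta\le c\sqrt\ep$. This gives statement 2.

A direct computation gives
$$[\Phi_z(f),\Phi_z(f')]=i\int_a\big(\ell([C,C'])+\phi'\cdot Cn-\phi\cdot C'n\big).$$
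At $n=u$, $p=v$ the integrand equals
$$(C\eta'-C'\eta)\cdot v+(\zeta'-C'v)\cdot\eta-(\zeta-Cv)\cdot\eta'=\eta\cdot\zeta'-\zeta\cdot\eta' .$$
Hence the commutator is $i\sigma+iY$, where $Y=\int_a(b\cdot\pi+F)$ with $|b|\le c$ and $|F|\le c(|\delta|+a)$. Lemma \ref{l2}, applied to $\sqrt\lambda\,b$, gives $\pm Y\le c(\lambda^{-1/2}\cN_z+\lambda^{1/2})$. Statement 3 follows.

Finally, write $\Phi,\Phi'$ for the two operators and put $\rho(s)=\la e^{is(\Phi+\Phi')}\psi,e^{is\Phi}e^{is\Phi'}\psi\ra$. Use the identity
$$e^{is\Phi}\Phi'e^{-is\Phi}-\Phi'=i\int_0^se^{ir\Phi}[\Phi,\Phi']e^{-ir\Phi}\,dr$$
and statements 2 and 3. They give $\rho'(s)=-is\sigma\rho(s)+O(\sqrt\lambda)$. Thus $\rho(1)=e^{-i\sigma/2}+O(\sqrt\lambda)$, which is statement 4. Lemma \ref{l6} is proved.

\section{Time evolution of a classical field with complex germ}

The classical equation for (\ref{H}) is the wave map equation
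\begin{equation}\label{WM}
P_u(\ddot u-\partial_x^2u)=0 .
\end{equation}
In one space dimension and for a compact target, smooth Cauchy data give a unique global smooth solution \cite{Gu,GV}. Fix such a solution and put $z(t)=(u(t),\dot u(t))$.

A {\em Jacobi field} is the derivative $\eta=\partial_su^s|_{s=0}$ of a smooth family of solutions with $u^0=u$. It defines variations $f(t)=(\eta,P_u\dot\eta)$ at $z(t)$. Every variation at any one time extends to a unique Jacobi field.

Let $\omega=(1-\partial_x^2)^{1/2}$, and let $O$ be the loop chosen for $z(0)$.

\begin{definition}
The {\em complex germ} $r(0)$ is the space of complex variations $(O\beta,iO\omega\beta)$, where $\beta$ is a smooth function on $\T$ with values in the complexification of $T_eX$. The germ $r(t)$ is its image under the equations in variations.
\end{definition}

The form $\sigma$ vanishes on $r(0)$, and $i\sigma(f,\bar f)=2\la\beta,\omega\beta\ra>0$ for $f\neq0$. These are the usual conditions on a germ at a point \cite{MS}. The corresponding quadratic form on real Jacobi fields is
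\begin{equation}\label{Q}
Q(f)=\la\tilde\eta,\omega\tilde\eta\ra+\la\tilde\zeta,\omega^{-1}\tilde\zeta\ra,\qquad(\tilde\eta,\tilde\zeta)=O^{-1}f(0).
\end{equation}

For an operator $B$ depending on $t$, put $\cD B=\partial_tB+(i/\ep)[H,B]$.

\begin{lemma}\label{l7}
For any Jacobi field $f$, the forms $\cD\cN_{z(t)}$ and $\sqrt\ep\,\cD\Phi_{z(t)}(f(t))$ are of second order at $z(t)$, uniformly on bounded time intervals.
\end{lemma}

\pf Since $Au=\dot u$, we have $\ddot u=\dot Au+A^2u$. Write
$$\cR_z=H-E_0+\int_a\Big(-\ell(A)+\frac12|An|^2+n\cdot\Delta u+\frac12|Du|^2\Big).$$
By (\ref{eom}), with $w(n)=\Delta u-\dot An-A^2n$,
$$\cD\cR_z=\int_a\big(w\cdot p-An\cdot\Delta n+An\cdot\dot An+\delta\cdot\Delta\dot u\big).$$
Substitute $p=\pi+An$ and use $A^2n\cdot An=0$. This gives
$$\cD\cR_z=\int_a\big(w\cdot\pi-An\cdot\Delta\delta+\delta\cdot\Delta\dot u\big)=\int_a\big(w\cdot\pi-A\delta\cdot\Delta\delta\big).$$
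By (\ref{WM}), the vector $w(u)=\Delta u-\ddot u$ is normal at $u$ up to $O(a^2)$. So $|P_nw(n)|\le c(|\delta|+a^2)$ by (\ref{normal}). Similarly, $M_z=\int_a(1-n\cdot u)$ and
$$\cD M_z=-\int_a(u\cdot p+n\cdot Au)=-\int_au\cdot\pi,\qquad|P_nu|\le|\delta| .$$
The first assertion follows.

For the second, note that $\eta=Cu$ and that $\dot Cu$ is tangent at $u$. Hence $\phi=\dot Cu$ in (\ref{Phi}). Using (\ref{eom}) and $\dot\eta\cdot\dot u=\dot Cu\cdot\dot u$, we find
$$\sqrt\ep\,\cD\Phi=\int_a\big(\dot C\delta\cdot p+Cn\cdot\Delta n-\eta\cdot\ddot u-(\ddot Cu+\dot C\dot u)\cdot\delta\big).$$
Substitute $p=\pi+An$ and $n=u+\delta$, and use $\ddot\eta=\ddot Cu+2\dot C\dot u+C\ddot u$. Then
\begin{align*}
\sqrt\ep\,\cD\Phi={}&\int_a\eta\cdot(\Delta u-\ddot u)+\int_a\delta\cdot\big(\Delta\eta-\ddot\eta-C(\Delta u-\ddot u)\big)\\
&+\int_a\big(\dot C\delta\cdot\pi+\dot C\delta\cdot A\delta+C\delta\cdot\Delta\delta\big).
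\end{align*}
The first integrand is $O(a^2)$, and the last integral is of second order.

To treat the middle term, observe that $e^{-sC}(\partial_x^2u^s-\ddot u^s)$ is normal to $X$ at the point $e^{-sC}u^s=u+O(s^2)$. Differentiating at $s=0$ shows that
$$\partial_x^2\eta-\ddot\eta-C(\partial_x^2u-\ddot u)$$
is normal at $u$. By (\ref{normal}) the middle integrand is $O(|\delta|^2+a^2)$. Lemma \ref{l7} is proved.

\section{Connection between classical and quantum dynamics, and some examples}

Put $U_t=e^{-itH/\ep}$.

\begin{theorem}\label{t1}
Let $u$ be a smooth solution of (\ref{WM}) and let $T>0$. There is a constant $c$, independent of $\ep$ and $a$, such that for every $\psi$
\begin{equation}\label{stab}
\|U_t\psi\|_{z(t)}\le c\|\psi\|_{z(0)},\qquad|t|\le T .
\end{equation}
In particular, let $\lambda\le1$ and $\psi_t=U_t\Psi_{z(0)}$. Then for $|t|\le T$ and any smooth $C:\T\to\gl$,
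\begin{align*}
\Big\la\int_a|n-u(t)|^2\Big\ra_{\psi_t}&\le c\lambda,\\
\Big|\Big\la\int_a\ell(C)\Big\ra_{\psi_t}-\int_\T Cu\cdot\dot u\,dx\Big|&\le c_C\sqrt\lambda,\\
\Big|\la H\ra_{\psi_t}-E_0-\frac12\int_\T(|\dot u|^2+|\partial_xu|^2)\,dx\Big|&\le c\sqrt\lambda .
\end{align*}
\end{theorem}

The first of these bounds is exact in order, whatever state is chosen.

\begin{theorem}\label{t2}
For every smooth $u:\T\to X$ and every $K$ there are $c,\ep_0>0$ with the following property. If $\ep\le\ep_0$ and $\psi$ is a unit vector with $\la H-E_0\ra_\psi\le K$, then
$$\Big\la\int_a|n-u|^2\Big\ra_\psi\ge c\min(\lambda,1).$$
\end{theorem}

Consider some examples.

\begin{example}
For $G=SO(m)$ we obtain the $O(m)$ model. The rank one projections in ${\mathbb C}^{k+1}$, acted on by conjugation, give the $CP^k$ model. The set $k^{-1/2}SU(k)$, with left and right multiplication, gives the principal chiral model.
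\end{example}

\begin{example}
Let $a$ be of order $\exp(-\ep^{-\gamma})$ with $\gamma>0$. The field has the classical limit of Theorem \ref{t1} if and only if $\gamma<1$. The germ asymptotics of the next section hold for $\gamma<1/2$. In particular, both hold when the cutoff is any power $\ep^{-p}$ with $p\ge2$.
\end{example}

\begin{example}
In the $O(3)$ model take
$$u=(\cos(\nu t+2\pi kx),\ \sin(\nu t+2\pi kx),\ 0).$$
The third component of a Jacobi field solves $\ddot\eta-\partial_x^2\eta+(\nu^2-4\pi^2k^2)\eta=0$. The solution is unstable when $|\nu|<2\pi|k|$. The theorems require no stability, and Theorem \ref{t3} below describes the growth of the quantum fluctuations in this case.
\end{example}

\section{Operators of the complex germ}

For a Jacobi field $f$ introduce the Heisenberg operator
$$W(t,f)=U_t^*\,W_{z(t)}(f(t))\,U_t .$$
It measures the fluctuation at time $t$ in the exact dynamics. Recall that $\kappa^2=\ep\log^2(1/a)$.

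\begin{theorem}\label{t3}
Let $u$ be a smooth solution of (\ref{WM}) and let $T>0$.
\begin{enumerate}
\item For every Jacobi field $f$ and every unit vector $\psi$ with $\|\psi\|_{z(0)}^2\le K\lambda$,
$$\|W(t,f)\psi-W(0,f)\psi\|\le c\sqrt\kappa,\qquad|t|\le T .$$
\item Let $\Psi=\Psi_{z(0)}$. For any Jacobi fields $f_1,\dots,f_r$ and times $|t_j|\le T$,
\begin{multline*}
\la\Psi,W(t_1,f_1)\cdots W(t_r,f_r)\Psi\ra\\
=\exp\Big(-\frac i2\sum_{j<k}\sigma(f_j(0),f_k(0))-\frac14Q(f_1+\dots+f_r)\Big)+O(\sqrt\kappa).
\end{multline*}
\end{enumerate}
The constants depend on $X,u,O,T,K$ and the Jacobi fields, but not on $\ep$ or $a$.
\end{theorem}

The exponential in statement 2 is the vacuum expectation of Weyl operators in the Fock representation whose annihilation operators at time $t$ correspond to the vectors of $r(t)$. Thus, as $\kappa\to0$, the fluctuation field converges to the Gaussian quantum field that geometrical quantization assigns to the germ. By Lemma \ref{l6}, statement 1 applies also to the vectors $W(0,f_1)\cdots W(0,f_r)\Psi$. These play the role of the excited states built with germ creation operators in \cite{MS}.

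\begin{remark}
The condition $\kappa\to0$ is needed for a germ centered at the classical solution. Such a germ predicts that $\ep^{-1/2}(n-u)$ is tangent to $X$ in the limit. But $u\cdot(n-u)=-|n-u|^2/2$. By Theorem \ref{t2}, the mean of the normal component $\ep^{-1/2}\int_au\cdot(n-u)$ is at most $-c\min(\kappa,\ep^{-1/2})$. We do not know whether a renormalized center extends Theorem \ref{t3} to the whole range $\lambda\to0$.
\end{remark}

\begin{remark}
Unlike the theorem of \cite{MS}, Theorem \ref{t3} does not approximate $U_t\Psi$ in norm by an explicit Gaussian vector. It describes the smeared fields, while the state retains the exact interacting vacuum at short distances. Only germs at a point are considered.
\end{remark}

\section{Proofs of the theorems}

\subparagraph{Proof of Theorem \ref{t1}.}
By Lemma \ref{l7} and (\ref{second}),
$$\Big|\frac d{dt}\|U_t\psi\|_{z(t)}^2\Big|=|\la U_t\psi,\cD\cN_{z(t)}\,U_t\psi\ra|\le c\|U_t\psi\|_{z(t)}^2 .$$
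Gronwall's inequality gives (\ref{stab}).

For $\psi=\Psi_{z(0)}$, Lemma \ref{l6} now gives $\la\cR_z+M_z\ra_{\psi_t}\le c\lambda$. Both terms are nonnegative, so the first bound follows. For the other two, write
$$\ell(C)=Cn\cdot\pi+Cn\cdot An,$$
$$H-E_0=\cR_z+\int_a(An\cdot\pi+Du\cdot D\delta)+\frac12\int_a(|An|^2+|Du|^2).$$
Apply Lemma \ref{l2} to the terms linear in $\pi$ and $D\delta$, after multiplying them by $\sqrt\lambda$. Their expectations are $O(\sqrt\lambda)$. In the remaining terms, replacing $n$ by $u$ costs $O(\sqrt\lambda)$, and replacing sums by integrals costs $O(a)$. Theorem \ref{t1} is proved.

\subparagraph{Proof of Theorem \ref{t2}.}
We use the uncertainty principle, following the idea of Pitaevskii and Stringari \cite{PS}. Choose a constant matrix $C\in\gl$ such that $Cu$ is not identically zero. For $1/\ep\le k\le L/4$ put
$$h_k=\cos2\pi kx,\qquad Y_k=\int_ah_k\,\ell(C),\qquad q_k=\int_ah_k\,Cu\cdot n=\int_ah_k\,Cu\cdot(n-u).$$

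Lemma \ref{l2} at $z_0$ gives $sY_k\le H-E_0+cs^2$. Conjugation by $e^{isY_k/\ep}$ preserves the kinetic energy and turns the potential energy into
$$a^{-2}\int_a\big(1-n_+\cdot e^{-sa(Dh_k)C}n\big).$$
The second derivative of this function in $s$ is at most $ck^2$ in absolute value. By Lemma \ref{l4},
$$\la Y_k^2\ra_\psi\le c(K+\ep k)\le c\ep k .$$

Next, $[Y_k,q_k]=-i\ep\int_ah_k^2\,Cu\cdot Cn$. The discrete Fourier coefficients of the smooth function $|Cu|^2$ at the frequencies $2k\in[2/\ep,L/2]$ tend to zero with $\ep$. So $\int_ah_k^2|Cu|^2\ge c_1>0$ for small $\ep$.

Put $\mu=\la\int_a|n-u|^2\ra_\psi$. Either $\mu$ exceeds a fixed positive constant, and we are done, or $|\la[Y_k,q_k]\ra_\psi|\ge c_1\ep/2$ for all these $k$. In the second case the uncertainty principle gives $\la q_k^2\ra_\psi\ge c^{-1}\ep/k$. By Bessel's inequality,
$$c\mu\ge\sum_k\la q_k^2\ra_\psi\ge c^{-1}\ep\sum_{1/\ep\le k\le L/4}\frac1k .$$
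Since $L\ge\ep^{-2}$, the last sum is at least $\frac14\log L$ for small $\ep$. Theorem \ref{t2} is proved.

\subparagraph{Proof of Theorem \ref{t3}.}
We may assume that $\kappa\le1$. Note that $\lambda/\sqrt\ep=\kappa$ and $\sqrt\lambda\le\kappa$.

{\em Statement 1.} Write $\Phi_t=\Phi_{z(t)}(f(t))$, $\psi_t=U_t\psi$ and $\varphi_t=U_te^{i\Phi_0}\psi$. By Theorem \ref{t1} and Lemma \ref{l6}, both vectors have $\|\cdot\|_{z(t)}^2\le c\lambda$. Duhamel's formula gives
$$\frac d{dt}\la\varphi_t,e^{i\Phi_t}\psi_t\ra=i\int_0^1\la e^{-is\Phi_t}\varphi_t,\ (\cD\Phi_t)\,e^{i(1-s)\Phi_t}\psi_t\ra\,ds .$$
By Lemmas \ref{l6} and \ref{l7} and by (\ref{second}), the right-hand side is $O(\lambda/\sqrt\ep)=O(\kappa)$. At $t=0$ the scalar product equals $1$. Both of its vectors have norm one, so the square of their distance is $O(\kappa)$. This is statement 1.

{\em Reduction of statement 2.} Use statement 1 to replace each $W(t_j,f_j)$ by $W(0,f_j)$, starting from the right. Then combine the factors by statement 4 of Lemma \ref{l6}. The required bounds on the intermediate vectors follow from statements 1 and 2 of that lemma. It remains to show, for $z=z(0)$ and a single variation $f$, that
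\begin{equation}\label{gauss}
\la\Psi,W_z(f)\Psi\ra=e^{-Q(f)/4}+O(\kappa).
\end{equation}

Write (\ref{Psi}) as $\Psi=U\Omega$, and put $\tilde f=O^{-1}f$. Since $U^*nU=On$ and $U^*\ell(C)U=\ell(O^{-1}CO)+COn\cdot v$, we obtain
$$U^*\Phi_z(f)U=\Phi_{z_0}(\tilde f)+B,\qquad B=-\frac1{\sqrt\ep}\int_a(On-u)\cdot(1-P_u)Cv .$$
By (\ref{normal}), $|B|\le c\ep^{-1/2}M_{z_0}$. Also $U^*M_zU=M_{z_0}$. Duhamel's formula and Lemma \ref{l6} therefore give
$$\la\Psi,W_z(f)\Psi\ra-\la\Omega,W_{z_0}(\tilde f)\Omega\ra
=i\int_0^1\la U^*W_z(-sf)\Psi,\ B\,W_{z_0}((1-s)\tilde f)\Omega\ra\,ds=O(\kappa).$$
So it suffices to prove (\ref{gauss}) for $z=z_0$ and $\Psi=\Omega$. We omit the index $z_0$ and extend $\Phi$ to complex variations by linearity.

{\em The germ annihilates $\Omega$.} At $z_0$ we have
$$\sqrt\ep\,\Phi(\eta,\zeta)=\int_a(\ell(C)-\zeta\cdot\delta),\qquad C=A_e(\eta).$$
Put $C_1=A_e(\zeta)$. By (\ref{eom}),
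$$\frac i\ep\,[\cN,\sqrt\ep\,\Phi(\eta,\zeta)]=\int_a\big(Cn\cdot\Delta n+Cn\cdot e-\zeta\cdot p\big).$$
Here
$$Cn\cdot\Delta n=\eta\cdot\Delta\delta+C\delta\cdot\Delta\delta,\qquad Cn\cdot e=-\eta\cdot\delta,\qquad\zeta\cdot p=\ell(C_1)-C_1\delta\cdot p .$$
Hence the right-hand side equals $\sqrt\ep\,\Phi(-\zeta,\omega^2\eta)$ plus a form of second order.

Put $b(\beta)=\Phi(\beta,i\omega\beta)$. First let $\beta=\xi e^{2\pi ikx}$ with $\xi\in T_eX$ a unit vector, so that $\omega\beta=\omega_k\beta$ with $\omega_k\ge1$. Then
$$\frac i\ep\,[\cN,b]=-i\omega_kb+Y,\qquad|\la\varphi,Y\psi\ra|\le c_k\ep^{-1/2}\|\varphi\|_{z_0}\|\psi\|_{z_0},$$
where $c_k$ grows at most as a fixed power of $k$. Since $\cN\Omega=E\Omega$,
$$(\cN-E+\ep\omega_k)\,b\Omega=-i\ep Y\Omega .$$
Take the scalar product with $b\Omega$, and put $I=\la b\Omega,(\cN-E)b\Omega\ra\ge0$ and $J=\|b\Omega\|^2$. By Lemma \ref{l5}, $\|\Omega\|_{z_0}^2\le c\lambda$ and $\|b\Omega\|_{z_0}^2\le I+c\lambda J$. Therefore
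$$I+\ep J\le cc_k\sqrt{\ep\lambda}\,\big(\sqrt I+\sqrt{\lambda J}\big)\le I+\frac{\ep J}2+cc_k^2(\ep\lambda+\lambda^2).$$
Thus $J\le cc_k^2(\lambda+\lambda^2/\ep)\le cc_k^2\kappa^2$. Expanding in a Fourier series, we obtain for every smooth $\beta$
\begin{equation}\label{ann}
\|b(\beta)\Omega\|\le c_\beta\,\kappa .
\end{equation}

{\em The Gaussian law.} For real $f=(\eta,\zeta)$ take $\beta=(\eta-i\omega^{-1}\zeta)/2$ and $b=b(\beta)$. Then
$$\Phi=\Phi(f)=b+b^*,\qquad i\sigma((\beta,i\omega\beta),f)=Q(f)/2 .$$
Put $\rho(s)=\la\Omega,e^{is\Phi}\Omega\ra$ for $0\le s\le1$. By (\ref{ann}),
$$\rho'(s)=i\la\Omega,[b,e^{is\Phi}]\Omega\ra+O(\kappa)
=-\int_0^s\la e^{-ir\Phi}\Omega,[b,\Phi]e^{i(s-r)\Phi}\Omega\ra\,dr+O(\kappa).$$
By statements 2 and 3 of Lemma \ref{l6}, the commutator can be replaced by $Q(f)/2$ with an error $O(\sqrt\lambda)$. So $\rho'(s)=-\frac12sQ(f)\rho(s)+O(\kappa)$, and $\rho(1)=e^{-Q(f)/4}+O(\kappa)$. This proves (\ref{gauss}). Theorem \ref{t3} is proved.

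\end{document}
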